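\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title[A metric gauge for the Yang--Mills measure]
{A metric gauge for the Yang--Mills measure\\ on the two-dimensional torus}
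\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chevyrev's theorem that the Yang--Mills measure on
$\T^2$, with compact, connected, simply connected structure group $G$, is
represented by a random distributional $1$-form in the space $\Omega^1_\alpha$
for each $\alpha\in(\frac12,1)$. The only probabilistic estimate is a bound on
the holonomy around a rectangle in terms of its area. We use this bound to put a
metric on $\T^2\times G$, and we obtain the gauge by averaging a Lipschitz
function over $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a compact, connected Lie group with Lie algebra $\mfg$. The
Yang--Mills (YM) measure on $\T^2=\R^2/\Z^2$ is meant to be the law
\[
Z^{-1}\exp\Big(-\int_{\T^2}|F_A|^2\Big)\mrd A
\]
of a $\mfg$-valued $1$-form $A$ with curvature $F_A$. This expression has no
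literal meaning, and the classical constructions in two dimensions
\cite{Dri89,GKS89,Sen97,Lev03} describe instead the joint law of the holonomies
of $A$. Chevyrev \cite{Che19} proved that these holonomies come from an actual
random $1$-form, with the H\"older--Besov regularity of the Gaussian free field.
The aim of this paper is to give an elementary proof of his theorem.

\subsection*{Outline of results}

We prove the following statement, which is \cite[Thm.~1.1]{Che19}.

\begin{theorem}\label{thm:main}
Suppose that $G$ is simply connected, and let $\alpha\in(\frac12,1)$. There is a
random variable $A$ with values in $\Omega^1_\alpha$ which has the following
property. If $\gamma_1,\dots,\gamma_n$ are axis loops based at any one point of
$\T^2$, and $f\colon G^n\to\R$ is measurable and $\Ad$-invariant, then
\[
f\big(\hol(A,\gamma_1),\dots,\hol(A,\gamma_n)\big)
\overset{\mathrm{law}}{=}
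f\big(H(\gamma_1),\dots,H(\gamma_n)\big),
\]
where $H$ is the random holonomy of the YM measure.
\end{theorem}

Axis paths are made of finitely many horizontal and vertical segments, and
$\Ad$-invariance means invariance under simultaneous conjugation of all
arguments. We recall $H$ in Section~\ref{sec:notation}, and $\Omega^1_\alpha$ and
$\hol$ in Section~\ref{sec:hol}. The space $\Omega^1_\alpha$ was introduced in
\cite{Che19}, where it is shown to embed into $\mathcal C^{\alpha-1}$. We take
definitions from that paper, but use none of its results.

The proof has three parts. In Section~\ref{sec:hol} we show that, once the
holonomy along every segment $\ell$ is within $O(|\ell|^\alpha)$ of the identity,
a bound on rectangles is enough to produce the $1$-form. In
Section~\ref{sec:det}, which contains the new idea, we find a gauge in which this
holds. We declare that parallel transport from $x$ to $y$ costs $|x-y|^\alpha$,
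and consider the resulting path metric on $\T^2\times G$. The rectangle bound and
Young's inequality show that this metric does not collapse the fibres. A gauge
with the required property is then just an equivariant Lipschitz map to $G$. Such
a map exists for a soft reason: continuous functions on a compact metric space
can be approximated by Lipschitz ones. In Section~\ref{sec:prob} we check the
rectangle bound for the YM measure by Kolmogorov's argument, and conclude.

\begin{remark}
Our gauge is not explicit, and we obtain no moment bounds on $A$ and no estimates
for lattice actions. These are not part of Theorem~\ref{thm:main}, but for
applications which need them one should turn to \cite{Che19,CS23,CKM26}.
\end{remark}

\subsection*{Related work}

The proof in \cite{Che19} works on lattices. It builds a Landau-type gauge by
induction on scales, starts the induction with a theorem from quantitative
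homotopy theory, and controls $q$-variation norms of anti-developments with a
martingale inequality for rough paths. That gauge fixing is refined in
\cite{CS23}, where the Langevin dynamic is used to write the field as a Gaussian
free field plus an almost Lipschitz remainder. On the unit square, Chevyrev,
Klose and Mohamed \cite{CKM26} construct a Coulomb gauge in the continuum by means
of rough paths and regularity structures, and they also control integrals along
segments in all directions. The Morse gauge of \cite{DN26,CDGRT26} applies to
general surfaces but gives lower regularity. The proof below uses no lattice
limit, no inductive construction of the gauge, no rough paths and no gauge-fixing
equation.

Our tools are classical. Lemma~\ref{lem:young} is Young's argument \cite{You36},
which underlies the sewing lemma \cite{Gub04,FdLP06} and its versions for groups
and metric spaces \cite{FdLPM08,CM25}. Metrics defined by chains go back at least
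to Frink \cite{Fri37}, and ours is modelled on the Carnot--Carath\'eodory
distance. Lemma~\ref{lem:frame} combines Gleason's averaging argument for local
triviality \cite{Gle50} with the first steps of obstruction theory \cite{Ste51}.
Lipschitz trivialisations of bundles with small holonomy also appear in the
theory of almost flat bundles, see \cite{Hun16}. Bounds on rectangles in terms of
area, and a version of Lemma~\ref{lem:space}(b), are already in \cite{Che19}, and
estimates for small loops like Lemma~\ref{lem:moment} are in \cite{Lev03}. To our
knowledge, the use of the metric of Section~\ref{sec:det} to fix a gauge is new.

\section{Notation and conventions}\label{sec:notation}

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $G$, on the
exponents, and on the transport under consideration, but not on points, segments,
partitions or chains.

\subsection{Matrices}

We realise $G$ as a group of unitary matrices, inside the space $\M$ of all
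complex matrices of that size with the Hilbert--Schmidt norm. Then
$|XY|\le|X||Y|$, and $|aXb|=|X|$ for $a,b\in G$. In particular $|a-b|$ is a
bounded bi-invariant metric on $G$. Since $G$ is a compact submanifold of $\M$
with tangent space $\mfg$ at $1$,
\begin{equation}\label{eq:tangent}
\dist(a-1,\mfg)\lesssim|a-1|^2,\qquad a\in G.
\end{equation}
By the tubular neighbourhood theorem, there is $\eps>0$ such that every $X$ in
$\mcN=\{X:\dist(X,G)\le\eps\}$ has a unique nearest point $\Pi(X)\in G$, and
$\Pi$ is Lipschitz on $\mcN$. Uniqueness gives $\Pi(aX)=a\Pi(X)$ for $a\in G$.

\subsection{Transports}

Two points of $\R^2$ are \emph{aligned} if they lie on a common horizontal or
vertical line. A \emph{transport} is a group-valued function $U$ of aligned pairs
such that
\[
U(x+k,y+k)=U(x,y),\qquad U(x,y)U(y,z)=U(x,z)
\]
whenever $k\in\Z^2$ and $x,y,z$ lie on one such line. No regularity is assumed,
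and the group is $G$ unless we say otherwise. For an axis path $\gamma$ in $\T^2$
whose lift has successive vertices $x^0,\dots,x^j$, we set
$U(\gamma)=U(x^0,x^1)\cdots U(x^{j-1},x^j)$. Any function $g\colon\T^2\to G$
acts on transports by $U^g(x,y)=g(x)U(x,y)g(y)^{-1}$.

A \emph{segment} is $\ell=[x,x+te_\mu]$ with $\mu\in\{1,2\}$ and
$|\ell|=t\in[0,1]$, and we write $U(\ell)=U(x,x+te_\mu)$. A \emph{rectangle} is a
product $r=I\times J$ of compact intervals of length at most $1$, and $|r|$ is
its area. We set
\[
\Delta_U(r)=|U(\partial r)-1|.
\]
This depends neither on the starting corner nor on the orientation, and
$\Delta_{U^g}=\Delta_U$. If $r$ is cut into two rectangles $r',r''$, then
$U(\partial r)$ is a product of conjugates of $U(\partial r')$ and
$U(\partial r'')$, so that
\begin{equation}\label{eq:subadd}
\Delta_U(r)\le\Delta_U(r')+\Delta_U(r'').
\end{equation}

A \emph{dyadic transport} is defined in the same way, using only points with
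dyadic rational coordinates. Let $\mfA$ be the set of dyadic transports, and
$\mfG$ the set of $G$-valued functions on the dyadic points of $\T^2$. Both are
compact and metrisable for pointwise convergence.

\subsection{The Yang--Mills measure}

Let $Q_t$ be the heat kernel of a bi-invariant Riemannian metric on $G$, taken
with respect to normalised Haar measure. It is positive, invariant under
conjugation and inversion, and jointly continuous on $(0,\infty)\times G$. A
\emph{grid} is a graph on $\T^2$ formed by finitely many horizontal and vertical
circles, at least two of each. L\'evy \cite[Ch.~1--2]{Lev03} constructs a
multiplicative $G$-valued process $H$, indexed by paths, whose values on the
edges $e$ of any grid have the law
\begin{equation}\label{eq:YM}
Z^{-1}\prod_{\text{faces }\sigma}Q_{|\sigma|}\big(U(\partial\sigma)\big)
\prod_e\mrd U(e).
\end{equation}
Here $\mrd U(e)$ is Haar measure and $Z$ normalises. (L\'evy multiplies in the
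opposite order. Inverting all variables exchanges the two conventions and
preserves \eqref{eq:YM}.) We need nothing else about $H$. Its restriction to
dyadic pairs is a random element of $\mfA$, also denoted by $H$.

\section{Holonomies of additive functions}\label{sec:hol}

In this section we recall the space $\Omega^1_\alpha$, and give a criterion for a
transport to be the holonomy of one of its elements.

\subsection{Spaces of 1-forms}

An \emph{additive function} is a transport $A$ with values in $(\mfg,+)$. The
value $A(\ell)$ depends only on the image of $\ell$ in $\T^2$, so this is the
same notion as in \cite{Che19}. Put $\|A\|=\sup_\ell|A(\ell)|$ and, for
$\alpha\in(\frac12,1]$,
\[
|A|_\alpha=\sup_{\ell}\frac{|A(\ell)|}{|\ell|^\alpha}
+\sup_{\ell,\delta}
\frac{|A(\ell)-A(\ell+\delta e_\nu)|}{(|\ell||\delta|)^{\alpha/2}},
\]
where $|\ell|>0$, $0<|\delta|\le\frac12$, and $e_\nu$ is perpendicular to $\ell$.
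Let $\Omega_\alpha$ be the Banach space of additive functions with
$|A|_\alpha<\infty$. Moving a segment sideways, then lengthways, and then
changing its length, we get
\begin{equation}\label{eq:equicont}
|A(x,x+te_\mu)-A(y,y+se_\mu)|
\le3|A|_\alpha\big(|x-y|^{\alpha/2}+|t-s|^\alpha\big)
\end{equation}
for $|x-y|\le\frac12$ and $s,t\in[0,1]$.

A bounded measurable $1$-form gives an additive function by integration. Consider
the forms whose integral over $[x,x+te_\mu]$ is continuous in $(x,t)$, or
equivalently in the Hausdorff metric on segments of $\T^2$. The space
$\Omega^1_\alpha$ is the closure in $\Omega_\alpha$ of those elements which are
$\|\cdot\|$-limits of such forms. We only use that it is a closed subspace of
$\Omega_\alpha$ containing every continuous $1$-form of finite norm.

Holonomies are defined through the following standard facts on Young equations
\cite{Lyo94,FV10}. If $X\colon[0,T]\to\mfg$ is $\alpha$-H\"older and
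$\alpha>\frac12$, then
\begin{equation}\label{eq:ODE}
Y_t=1+\int_0^tY_s\mrd X_s
\end{equation}
has a unique $\alpha$-H\"older solution, the integral being the limit of
left-point Riemann sums. The solution lies in $G$ and depends continuously on $X$
in the $\alpha$-H\"older norm. Concatenating drivers multiplies the endpoints
$Y_T$, and reversing a driver inverts $Y_T$. For $A\in\Omega_\alpha$ and an axis
path $\gamma$, one defines $\hol(A,\gamma)$ as $Y_T$ for the driver
$X_t=A(\gamma|_{[0,t]})$. There is thus a transport $\hol(A)$ with
$\hol(A)(\gamma)=\hol(A,\gamma)$.

\begin{lemma}\label{lem:space}
Let $\frac12<\alpha<\beta\le1$.
\begin{enumerate}
\item[(a)] The map $(A,x,t)\mapsto\hol(A)(x,x+te_\mu)$ is continuous on
$\Omega_\alpha\times\R^2\times\R$.
\item[(b)] The ball $\{A:|A|_\beta\le R\}$ is a compact subset of
$\Omega^1_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By multiplicativity we may restrict to $t\in[0,1]$. By \eqref{eq:equicont},
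the driver $t\mapsto A(x,x+te_\mu)$ depends continuously on $(A,x)$ in the
uniform norm, and its $\alpha$-H\"older norm is at most $|A|_\alpha$. It
therefore depends continuously on $(A,x)$ in every H\"older norm of exponent in
$(\frac12,\alpha)$, which suffices.

(b) The ball is closed under pointwise limits, so it is $\|\cdot\|$-compact by
\eqref{eq:equicont} and Arzel\`a--Ascoli. Directly from the definitions,
$|A|_\alpha\le3\|A\|^{1-\alpha/\beta}|A|_\beta^{\alpha/\beta}$. Hence
$\|\cdot\|$-convergence within the ball implies convergence in $\Omega_\alpha$.
It remains to approximate $A$ by continuous forms within the ball. For
$\eta\in(0,1]$, let $A^\eta$ be the form with components
$A^\eta_\mu(x)=\eta^{-1}A(x,x+\eta e_\mu)$, which are continuous by
\eqref{eq:equicont}. For $\ell$ of direction $e_\mu$, additivity gives
\[
A^\eta(\ell)=\frac1\eta\int_0^\eta A(\ell+se_\mu)\mrd s .
\]
Thus $|A^\eta|_\beta\le R$ and $\|A^\eta-A\|\le2R\eta^\beta$.
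\end{proof}

\subsection{Young's inequality}

We will apply the next lemma both in $(\M,+)$ and in $G$.

\begin{lemma}\label{lem:young}
Let $d$ be a bi-invariant metric on a group, let $\theta>1$, and let
$t_0\le\dots\le t_k$ with $k\ge1$. Suppose that group elements $h_{ij}$,
$0\le i<j\le k$, satisfy $d(h_{ij}h_{jl},h_{il})\le M(t_l-t_i)^\theta$ for all
$i<j<l$. Then
\[
d(h_{01}h_{12}\cdots h_{k-1,k},\,h_{0k})
\le2^\theta\zeta(\theta)M(t_k-t_0)^\theta .
\]
\end{lemma}

\begin{proof}
If $k\ge2$, the $k-1$ numbers $t_{j+1}-t_{j-1}$ add up to at most $2(t_k-t_0)$.
Choose $j$ for which this number is smallest, and replace $h_{j-1,j}h_{j,j+1}$ by
$h_{j-1,j+1}$. The product moves by at most
$2^\theta(k-1)^{-\theta}M(t_k-t_0)^\theta$. Delete the index $j$ and repeat.
\end{proof}

\subsection{Recovering the 1-form}

\begin{proposition}\label{prop:form}
Let $\alpha\in(\frac23,1]$, and let $V$ be a transport such that
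\[
|V(\ell)-1|\le K|\ell|^\alpha,\qquad\Delta_V(r)\le K|r|^{\alpha/2}
\]
for all segments $\ell$ and rectangles $r$. Then $V=\hol(A)$ for some
$A\in\Omega_\alpha$.
\end{proposition}

\begin{proof}
Fix $x$ and $\mu$, and write $v_{st}=V(x+se_\mu,x+te_\mu)-1$. For
$s\le t\le u\le s+1$,
\begin{equation}\label{eq:defect}
v_{su}-v_{st}-v_{tu}=v_{st}v_{tu}=O\big((u-s)^{2\alpha}\big).
\end{equation}
By Lemma~\ref{lem:young} in $(\M,+)$, the sum $\sum_iv_{t_it_{i+1}}$ over any
partition of $[s,t]$ is within $O((t-s)^{2\alpha})$ of $v_{st}$. Applying this to
each interval of a partition of mesh $\eta$, we see that refining the partition
changes the sum by $O(\eta^{2\alpha-1})$. The sums therefore converge as the mesh
tends to zero, and we call the limit $A(x+se_\mu,x+te_\mu)$. It belongs to $\mfg$
by \eqref{eq:tangent}, because $2\alpha>1$. Extended by $A(y,x)=-A(x,y)$, the
function $A$ is additive, and
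\[
A(\ell)=V(\ell)-1+O(|\ell|^{2\alpha})=O(|\ell|^\alpha).
\]
The paths $Y_t=V(x,x+te_\mu)$ and $X_t=A(x,x+te_\mu)$ are $\alpha$-H\"older, and
\[
Y_t-Y_s=Y_sv_{st}=Y_s(X_t-X_s)+O\big((t-s)^{2\alpha}\big).
\]
Summing over fine partitions shows that $Y$ solves \eqref{eq:ODE}. Hence
$V=\hol(A)$.

It remains to compare parallel segments. Define $\bar v$ like $v$, with
$x+\delta e_\nu$ in place of $x$, and put $w=v-\bar v$. Let $r$ be the rectangle
between the two segments with parameters in $[s,t]$. Its other two sides have
length $|\delta|$, so $|w_{st}|\le\Delta_V(r)+2K|\delta|^\alpha$. We also have
$|w_{st}|\le2K(t-s)^\alpha$. Using the first bound if $|\delta|\le t-s$ and the
second otherwise, we find
\[
|w_{st}|\le3K|\delta|^{\alpha/2}(t-s)^{\alpha/2}.
\]
By the identity in \eqref{eq:defect},
\[
w_{su}-w_{st}-w_{tu}=w_{st}v_{tu}+\bar v_{st}w_{tu}
=O\big(|\delta|^{\alpha/2}(u-s)^{3\alpha/2}\big).
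\]
As $3\alpha/2>1$, Lemma~\ref{lem:young} applies to $w$. For
$\ell=[x,x+te_\mu]$ it gives
\[
|A(\ell)-A(\ell+\delta e_\nu)|
\lesssim|w_{0t}|+|\delta|^{\alpha/2}t^{3\alpha/2}
\lesssim(|\ell||\delta|)^{\alpha/2}.\qedhere
\]
\end{proof}

\section{Deterministic gauge fixing}\label{sec:det}

This section is devoted to the following result, whose hypothesis is gauge
invariant.

\begin{theorem}\label{thm:gauge}
Suppose that $G$ is simply connected and that $\frac23<\alpha<\beta\le1$. Let $U$
be a transport such that, for some $K<\infty$,
\begin{equation}\label{eq:area}
\Delta_U(r)\le K|r|^{\beta/2}
\end{equation}
for all rectangles $r$. Then $U^g=\hol(A)$ for some $g\colon\T^2\to G$ and
$A\in\Omega_\alpha$.
\end{theorem}

We fix $U$, $\alpha$ and $\beta$ as in the theorem, and write $|x-y|$ for the
geodesic distance on $\T^2$.

\subsection{A metric on the bundle}

For $x,y\in\T^2$, choose lifts to $\R^2$ at distance $|x-y|$, and join them by an
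axis path $\gamma_{xy}$ with at most one horizontal and one vertical side. Make
these choices so that $\gamma_{yx}$ is the reversal of $\gamma_{xy}$, and set
$W(x,y)=U(\gamma_{xy})$. Then $W(x,x)=1$ and $W(y,x)=W(x,y)^{-1}$.

\begin{lemma}\label{lem:triangle}
For $x,y,z\in\T^2$, we have
$|W(x,y)W(y,z)-W(x,z)|\lesssim(|x-y|+|y-z|)^\beta$.
\end{lemma}

\begin{proof}
Since $G$ is bounded, we may assume that $s=|x-y|+|y-z|<\frac12$. The left-hand
side equals $|U(\gamma)-1|$ for $\gamma=\gamma_{xy}\gamma_{yz}\gamma_{zx}$. This
loop lifts to a closed loop in $\R^2$, contained in a square of side $s$. Let $o$
be its starting point. For $u\in\R^2$, put $\bar u=(u_1,o_2)$ and
$T(u)=U(o,\bar u)U(\bar u,u)$. Then $U(\gamma)$ is the ordered product of
$T(u)U(u,u')T(u')^{-1}$ over the sides $[u,u']$ of the loop. A vertical side
contributes $1$. A horizontal side contributes a conjugate of the holonomy around
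the rectangle with corners $\bar u,u,u',\bar u'$, whose area is at most $s^2$.
There are at most three horizontal sides, so $|U(\gamma)-1|\le3Ks^\beta$.
\end{proof}

Let $P=\T^2\times G$, and let $G$ act on $P$ by $b(x,a)=(x,ba)$. Define a
symmetric cost and the associated chain distance by
\begin{align*}
c\big((x,a),(y,a')\big)&=|x-y|^\alpha+|aW(x,y)-a'|,\\
D(p,p')&=\inf\Big\{\sum_{i=1}^kc(p_{i-1},p_i):k\ge1,\ p_0=p,\ p_k=p'\Big\}.
\end{align*}
The next lemma is the key estimate. It says that chains offer no real shortcuts.

\begin{lemma}\label{lem:metric}
We have $D\le c\lesssim D$. Moreover, $(P,D)$ is a compact metric space, $G$ acts
on it continuously by isometries, and the projection $P\to\T^2$ is continuous.
\end{lemma}

\begin{proof}
Clearly $D\le c$. Consider a chain $p_i=(x^i,a_i)$, $0\le i\le k$, and set
\[
t_j=\sum_{i=1}^j|x^{i-1}-x^i|^\alpha,\qquad h_{ij}=W(x^i,x^j).
\]
Since $\alpha\le1$, we have $|x^i-x^j|+|x^j-x^l|\le(t_l-t_i)^{1/\alpha}$ for
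$i<j<l$. By Lemma~\ref{lem:triangle}, we can apply Lemma~\ref{lem:young} in $G$
with $\theta=\beta/\alpha>1$. As $G$ is bounded, this yields
\[
|h_{01}\cdots h_{k-1,k}-h_{0k}|\lesssim\min(1,t_k^\theta)\le t_k .
\]
Furthermore $|x^0-x^k|^\alpha\le t_k$ and, by telescoping,
\[
|a_0h_{01}\cdots h_{k-1,k}-a_k|\le\sum_{i=1}^k|a_{i-1}h_{i-1,i}-a_i| .
\]
Adding these three bounds gives $c(p_0,p_k)\lesssim\sum_ic(p_{i-1},p_i)$, with a
constant independent of the chain. Thus $c\lesssim D$. Since $c$ vanishes only on
the diagonal, $D$ is a metric.

Any sequence $(x^n,a_n)$ has a subsequence along which $x^n\to x$ and
$a_nW(x^n,x)\to a$ for some $(x,a)$, and then $c((x^n,a_n),(x,a))\to0$. So $P$ is
compact. The other claims follow from $c(bp,bp')=c(p,p')$, from
$c(bp,b'p)=|b-b'|$, and from $c((x,a),(y,a'))\ge|x-y|^\alpha$.
\end{proof}

From now on $P$ carries the metric $D$. Its topology is the usual one on each
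fibre, but in general it is not the product topology.

\subsection{Frames}

For a closed set $S\subset\T^2$, write $P_S=S\times G\subset P$. A \emph{frame}
over $S$ is a continuous map $F\colon P_S\to G$ with $F(bp)=bF(p)$ for all
$b\in G$. We produce frames by averaging. For a continuous map
$\varphi\colon P\to\M$, set
\[
\bar\varphi(p)=\int_Gb^{-1}\varphi(bp)\mrd b .
\]
The following properties are immediate from Lemma~\ref{lem:metric} and the
invariance of Haar measure.
\begin{enumerate}
\item[(i)] The map $\bar\varphi$ is continuous, and it is Lipschitz if $\varphi$
is.
\item[(ii)] We have $\bar\varphi(bp)=b\bar\varphi(p)$. Hence
$\Pi\circ\bar\varphi$ is a frame over $S$ whenever $\bar\varphi(P_S)\subset\mcN$.
\item[(iii)] If $F$ is a frame over $S$, then
$\sup_{P_S}|\bar\varphi-F|\le\sup_{P_S}|\varphi-F|$.
\end{enumerate}

\begin{lemma}\label{lem:frame}
There is a frame over $\T^2$.
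\end{lemma}

\begin{proof}
Fix $x\in\T^2$. The map $(x,a)\mapsto a$ is a frame over $\{x\}$. Extend it to a
continuous $\varphi\colon P\to\M$ by Tietze's theorem. By (iii), $\bar\varphi$
maps the fibre over $x$ into $G$. The compact set
$\{p:\dist(\bar\varphi(p),G)\ge\eps\}$ therefore projects to a closed set which
misses $x$, and (ii) gives a frame over a neighbourhood of $x$. By compactness of
$\T^2$, we can choose a grid so fine that there is a frame over each closed face.

Given one frame $F$ over $S$, the frames over $S$ are exactly the maps
$(x,a)\mapsto F(x,a)\psi(x)$ with $\psi\colon S\to G$ continuous. Indeed, for
another frame $F'$, the product $F(p)^{-1}F'(p)$ is continuous and constant on
fibres, and $P_S\to S$ is a quotient map because $P_S$ is compact. Within a face,
extending a frame thus amounts to extending a continuous $G$-valued function. Now
choose frames over the vertices of the grid. They extend over each edge because
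$G$ is path connected, and then over each face because $G$ is simply connected.
These finitely many frames agree on overlaps, so they form a frame over $\T^2$.
\end{proof}

This is the only use of simple connectedness in the paper.

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $F_0$ be a frame over $\T^2$. The real Lipschitz functions on $P$ form a
unital algebra which separates points. By the Stone--Weierstrass theorem, there
is a Lipschitz map $\varphi\colon P\to\M$ with $\sup_P|\varphi-F_0|\le\eps$. By
(i)--(iii), $F=\Pi\circ\bar\varphi$ is a Lipschitz frame over $\T^2$.

Put $g(x)=F(x,1)^{-1}$, so that $F(x,a)=ag(x)^{-1}$. The points $p=(x,1)$ and
$p'=(y,W(x,y))$ satisfy $D(p,p')\le c(p,p')=|x-y|^\alpha$, whence
\[
|g(x)W(x,y)g(y)^{-1}-1|=|F(p')-F(p)|\lesssim|x-y|^\alpha .
\]
If $x,y$ are the ends of a segment $\ell$ with $|\ell|<\frac12$, then
$W(x,y)=U(\ell)$. So $|U^g(\ell)-1|\lesssim|\ell|^\alpha$ for these segments, and
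for longer ones because $G$ is bounded. Finally,
$\Delta_{U^g}(r)=\Delta_U(r)\le K|r|^{\alpha/2}$, and Proposition~\ref{prop:form}
applies to $U^g$.
\end{proof}

\section{Probabilistic bounds}\label{sec:prob}

We now verify the area bound for the YM measure and prove
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:area}
Let $\beta\in(0,1)$. Almost surely, there is $K<\infty$ such that
$\Delta_H(r)\le K|r|^{\beta/2}$ for all rectangles $r$ with dyadic corners.
\end{theorem}

We first treat a single rectangle.

\begin{lemma}\label{lem:moment}
For $q\ge2$, we have $\E\,\Delta_H(r)^q\lesssim|r|^{q/2}$ uniformly over
rectangles $r$ with side lengths in $(0,\frac12]$.
\end{lemma}

\begin{proof}
The four circles containing the sides of $r$ form a grid with four faces. The
face $\sigma$ diagonally opposite to $r$ has area in $[\frac14,1]$, so its factor
in \eqref{eq:YM} lies between two positive constants depending only on the heat
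kernel. Discard this factor. Each of the two faces other than $r$ and $\sigma$
has an edge which it shares only with $\sigma$, and integrating over that edge
replaces its factor by $1$. Under Haar measure on the remaining edges,
$U(\partial r)$ is Haar distributed. Hence $Z$ is bounded below, and
\[
\E\,\Delta_H(r)^q\lesssim\int_G|a-1|^qQ_{|r|}(a)\mrd a=\E|B_{|r|}-1|^q,
\]
where $B$ is Brownian motion on $G$ started at $1$. As an $\M$-valued process,
$B$ solves a linear It\^o equation and stays bounded. Its drift and diffusion
coefficients are thus bounded, which gives $\E|B_t-1|^q\lesssim t^{q/2}$ for
$t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Call the intervals $[j2^{-n},(j+1)2^{-n}]$ with $n\ge1$ \emph{basic}, and
likewise the products of two of them. Choose $q$ with $q(1-\beta)>2$. Summing
over the basic rectangles in $[0,1]^2$, Lemma~\ref{lem:moment} gives
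\[
\E\sum_r\Big(\frac{\Delta_H(r)}{|r|^{\beta/2}}\Big)^q
\lesssim\sum_{n,n'\ge1}2^{(n+n')(1-q(1-\beta)/2)}<\infty .
\]
So almost surely $\Delta_H(r)\le K_0|r|^{\beta/2}$ for all basic $r$ and some
$K_0<\infty$. An interval $I$ with dyadic ends and $0<|I|\le1$ is tiled by the
finitely many maximal basic intervals $I_i$ that it contains. There are at most
two of each length, so $\sum_i|I_i|^{\beta/2}\lesssim|I|^{\beta/2}$. Tiling $J$
in the same way and using \eqref{eq:subadd}, we obtain
\[
\Delta_H(I\times J)\le K_0\sum_{i,j}|I_i|^{\beta/2}|J_j|^{\beta/2}
\lesssim K_0|I\times J|^{\beta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\max(\alpha,\frac23)<\alpha'<\beta<1$. Let $\pi_N\colon\R^2\to\R^2$ round
each coordinate down to a multiple of $2^{-N}$. This map preserves alignment and
commutes with integer translations. Define
\[
\Phi\colon\Omega_{\alpha'}\times\mfG\to\mfA,\qquad
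\Phi(A,g)=\hol(A)^g\ \text{ on dyadic pairs}.
\]

\emph{Step 1: almost surely, $H$ is in the image of $\Phi$.}
Let $U\in\mfA$ satisfy the bound of Theorem~\ref{thm:area}. Then
$U_N(x,y)=U(\pi_Nx,\pi_Ny)$ is a transport on all aligned pairs, and
$\Delta_{U_N}(r)\le K|\pi_Nr|^{\beta/2}$, where $\pi_Nr$ is the rectangle with
rounded corners. By Tychonoff's theorem, $(U_N)$ has a cluster point for
pointwise convergence. This cluster point is a transport, extends $U$, and
satisfies \eqref{eq:area}. Theorem~\ref{thm:gauge}, with $\alpha'$ in place of
$\alpha$, shows that $U$ is in the image of $\Phi$.

\emph{Step 2: a measurable choice.}
Give the ball $\mathcal B_R=\{A:|A|_{\alpha'}\le R\}$ the topology of
$\Omega^1_\alpha$. By Lemma~\ref{lem:space}, $\mathcal B_R\times\mfG$ is compact
and $\Phi$ is continuous on it. A continuous map between compact metrisable
spaces has a Borel right inverse on its image \cite[Thm.~6.9.7]{Bog07}. Fix such
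an inverse for each integer $R$, and apply to $H$ the one with the least $R$ for
which $H$ lies in the compact set $\Phi(\mathcal B_R\times\mfG)$. We obtain
random variables $A\in\Omega^1_\alpha$ and $g\in\mfG$ such that, almost surely,
$H=\hol(A)^g$ on dyadic pairs.

\emph{Step 3: the law of the holonomies.}
Let $\gamma_1,\dots,\gamma_n$ be axis loops based at $x$, and suppose first that
$f$ is continuous. Applying $\pi_N$ to the vertices of $\gamma_i$ gives an axis
loop $\gamma_i^N$ with dyadic vertices, based at $\pi_Nx$. By Step~2,
$H(\gamma_i^N)$ is the conjugate of $\hol(A,\gamma_i^N)$ by $g(\pi_Nx)$ for every
$i$. Hence
\[
\E f\big(\hol(A,\gamma_1^N),\dots,\hol(A,\gamma_n^N)\big)
=\E f\big(H(\gamma_1^N),\dots,H(\gamma_n^N)\big).
\]
We claim that this identity persists with $\gamma_i$ in place of $\gamma_i^N$.
The left-hand side converges as $N\to\infty$ by Lemma~\ref{lem:space}(a) and
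dominated convergence. For the right-hand side, take a grid whose vertices
include those of all the $\gamma_i$. For large $N$, rounding identifies it with a
dyadic grid and carries $\gamma_i$ to $\gamma_i^N$. In \eqref{eq:YM} only the
areas of the faces change, and they converge to their original, positive values.
The claim follows from the joint continuity of the heat kernel.

Finally, apply the identity to the average, over simultaneous conjugations, of an
arbitrary continuous function on $G^n$. This shows that the laws of
$(\hol(A,\gamma_i))_i$ and $(H(\gamma_i))_i$ have the same average under
conjugation. They therefore agree on every $\Ad$-invariant Borel set, which
proves the theorem for all measurable $f$.
\end{proof}

\appendix
\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$\M$, $\mcN$, $\Pi$ & Matrices, neighbourhood of $G$, projection onto $G$ & 2.1\\
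$\Delta_U(r)$ & Distance from $1$ of the holonomy around $r$ & 2.2\\
$\mfA$, $\mfG$ & Dyadic transports and gauge transformations & 2.2\\
$H$, $Q_t$ & YM holonomy and heat kernel & 2.3\\
$\Omega_\alpha$, $\Omega^1_\alpha$, $\hol$ & Spaces of additive functions, holonomy & 3.1\\
$W$ & Transport between arbitrary points of $\T^2$ & 4.1\\
$P$, $c$, $D$ & The bundle $\T^2\times G$, its cost and its metric & 4.1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
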